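\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gf}{\mathrm{GF}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newtheorem{rmk}{Remark}

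\begin{document}
\title{On weight distribution of the binary BCH code with designed distance nine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weight distributions of the primitive binary BCH codes correcting at most three errors have been known since about 1970. We determine the next case, the four-error-correcting code of length $2^m-1$ and its dual, for every $m\ge5$. As for the Melas and Zetterberg codes, the frequencies are sums of class numbers. We also give the set of weights and the minimum distance of the dual code in closed form. The MacWilliams identity turns the problem into a count on a two-dimensional family of curves of genus $3$. This family fills a known surface in the moduli space of abelian threefolds, whose points can be counted in each isogeny class. The count also proves a conjecture of Borodin and May on hyperelliptic Jacobians.
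\end{abstract}

\section{Introduction}

Let $q=2^m$ and let $\alpha$ be a primitive element of $\gf(q)$. The primitive binary BCH code with designed distance $2\tau+1$ is the cyclic code of length $q-1$ with zeros $\alpha,\alpha^3,\ldots,\alpha^{2\tau-1}$. The weights of its dual code are the numbers $(q-S(f))/2$, where
\[S(f)=\sum_{x\in\gf(q)}(-1)^{\tr_{q/2}(f(x))},\qquad f=a_1x+a_3x^3+\cdots+a_{2\tau-1}x^{2\tau-1}\in\gf(q)[x].\]
Two classical questions are 1) which weights occur in the dual code, and 2) how often each of them occurs. An answer to the second gives the weight distribution of the BCH code itself, and hence its probability of undetected error.

For $\tau\le3$ the functions $\tr_{q/2}(f(x))$ are quadratic forms over $\gf(2)$, and both questions were answered by Kasami \cite{Kas} and Berlekamp \cite{Ber}. Twenty years later, elliptic curves were used for the Melas and Zetterberg codes: Lachaud and Wolfmann \cite{LW} found the weights of the duals, whose frequencies are given by Kronecker class numbers, and Schoof and van der Vlugt \cite{SV} derived the weight distributions of the codes. Schoof \cite{Schoof} asked for an extension of this method to other cyclic codes, and named the moduli of curves of higher genus as the obstacle. McGuire and Voloch \cite{MV} later found the weights of a code attached to curves of genus $2$.

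In this paper we consider $\tau=4$, and we denote the code by $B(q)$. The Boolean functions are now cubic, and the curves have genus $3$ and are not supersingular. The Carlitz--Uchiyama bound gives $|S(f)|\le6\sqrt q$ for $f\neq0$. MacWilliams and Sloane \cite[Ch.~9]{MS} asked whether this bound can be improved, and its tightness was studied by Rodier \cite{Rod} and by Moreno and Moreno \cite{MM}. F\'erard \cite{Fer} showed that it is not attained for even $m$ and improved it. For the frequencies there are approximations \cite{FTKL,KL} and computer tables for small $m$. As far as we know, the following has remained unsolved.

{\bf Open problem.} Determine the weight distributions of $B(q)$ and $B(q)^\bot$, and the true minimum distance of $B(q)^\bot$.

We solve this problem. Write
\[m=3k+r,\quad r\in\{0,1,2\},\qquad \theta=2\sqrt q/2^k,\]
and let $v$ be the $2$-adic valuation with $v(2)=1$. Let $\cG_r$ be the set of monic cubics $g\in\Z[x]$ such that all roots of $g$ are real, $v(g(0))=r$, and $g$ is a power of an irreducible polynomial in $\Q_2[x]$. We call $g\in\cG_r$ \emph{admissible} if its roots lie in $[-\theta,\theta]$, and we write $T(g)$ for the sum of its roots. In Section \ref{pre} we attach to each admissible $g$ a class number $H(g)$, which is an analogue of the Hurwitz--Kronecker class number. For $t\in\Z$ put
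\[\Lambda(t)=\sum_{\substack{g\text{ admissible}\\ 2^kT(g)=t}}H(g).\]

\begin{theorem}\label{main1}
Let $m\ge5$. For every even integer $t$, the number of nonzero codewords of weight $(q+t)/2$ in $B(q)^\bot$ is
\[N(t)=(q-1)(q-t)\big(\Lambda(t)+Q(t)\big).\]
Here, if $m$ is odd,
\[Q(0)=\frac{9q^2+6q+16}{16q},\qquad Q(\pm\sqrt{2q})=\frac{5q+8}{24},\qquad Q(\pm\sqrt{8q})=\frac{q-2}{96};\]
if $m$ is even,
\[Q(0)=\frac{29q^2-4q+64}{64q},\quad Q(\pm\sqrt q)=\frac{3q+8}{15},\quad Q(\pm2\sqrt q)=\frac{7q}{96},\quad Q(\pm4\sqrt q)=\frac{q-4}{1920};\]
and $Q(t)=0$ for all other $t$. The weight enumerator of $B(q)$ is
\begin{equation}\label{enum}
\frac1{q^4}\Big((1+z)^{q-1}+\sum_tN(t)\,(1-z)^{\frac{q+t}2}(1+z)^{\frac{q-t}2-1}\Big).
\end{equation}
\end{theorem}

\begin{rmk}
Typically $H(g)$ is the relative class number of a sextic CM field times an elementary factor (see Lemma \ref{classno}). The term $Q(t)$ is the known contribution of the case $\tau=3$.
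\end{rmk}

The weights themselves can be described without class numbers. For the pairs $(r,T)$ in Table \ref{tab1}, let $\rho_r(T)$ be the largest root of the cubic shown there. Extend the definition by $\rho_r(T+6)=\rho_r(T)+2$, and put $\rho_r(T)=\infty$ if $r\ne0$ and $T$ is odd.

\begin{table}[ht]
\caption{The numbers $\rho_r(T)$}\label{tab1}
\centering
\begin{tabular}{cclc|cclc}
\hline
$r$&$T$&cubic&$\rho_r(T)$&$r$&$T$&cubic&$\rho_r(T)$\\ \hline
0&0&$x^3-3x+1$&1.5321&1&0&$x^3-4x+2$&1.6751\\
0&1&$x^3-x^2-2x+1$&1.8019&1&2&$x^3-2x^2-2x+2$&2.4812\\
0&2&$x^3-2x^2-x+1$&2.2470&1&4&$x^3-4x^2+2x+2$&3.1701\\
0&3&$(x-1)^3$&1&2&0&$x^3-8x+4$&2.5341\\
0&4&$x^3-4x^2+3x+1$&2.8019&2&2&$x^3-2x^2-4x+4$&2.9032\\
0&5&$x^3-5x^2+6x-1$&3.2470&2&4&$x^3-4x^2-4x+20$&3.5254\\ \hline
\end{tabular}
\end{table}

\begin{theorem}\label{main2}
Let $m\ge5$. Then $(q+t)/2$ is a nonzero weight of $B(q)^\bot$ if and only if $Q(t)\ne0$, or $t=2^kT$ for an integer $T$ with $\rho_r(|T|)\le\theta$. The minimum distance of $B(q)^\bot$ is
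\[d^\bot=\frac q2-2^{k-1}\max\{T\ge0:\rho_r(T)\le\theta\}.\]
In particular, for even $m$,
\[d^\bot=\frac q2-3\sqrt q+\left\{\begin{array}{ll}3\cdot2^{k-1}&\mbox{if }m\equiv0\pmod6,\\ 4\cdot2^{k}&\mbox{if }m\equiv2\pmod6,\\ 3\cdot2^{k}&\mbox{if }m\equiv4\pmod6.\end{array}\right.\]
\end{theorem}

\begin{example}
For $m=5,6,\ldots,13$ we obtain $d^\bot=6,\,14,\,44,\,96,\,196,\,440,\,920,\,1880,\,3872$.
\end{example}

\begin{example}
For $m=9$ we have $k=3$, $r=0$ and $\theta=4\sqrt2$, so $|T|\le12$ or $|T|=15$. The nonzero weights of $B(512)^\bot$ are $196$, $316$ and the multiples of $4$ from $208$ to $304$.
\end{example}

Weights are excluded by arguments of a familiar kind, based on divisibility and on totally real algebraic integers (compare \cite{Fer,Lau,MM}). What is new in Theorem \ref{main2} is that all the remaining weights occur. This rests on the next result, which was conjectured by Borodin and May \cite[Conjecture 3.5]{BM}.

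\begin{theorem}\label{main3}
Let $m\ge1$. Every isogeny class of abelian threefolds over $\gf(2^m)$ whose first Newton slope is $1/3$ contains the Jacobian of a hyperelliptic curve over $\gf(2^m)$.
\end{theorem}

Our plan resembles that of Xiong and Yan \cite{XY}, who needed the number of certain codewords in a Zetterberg code in order to find the correlation distribution of a Niho decimation. They used the MacWilliams identity to move the count to another code, treated the degenerate terms directly, and recognized the remaining term as a point count on a surface whose arithmetic was already understood. Here the degenerate terms are the $f$ with $a_7=0$. The other $f$ give the curves $y^2+y=f(x)$, which depend on two moduli. The role of the K3 surface of \cite{XY} is played by the surface of principally polarized abelian threefolds with slopes $1/3,2/3$ and $a$-number $2$, whose $2$-divisible groups are minimal in the sense of Oort \cite{Oort}. It follows from \cite{EP,SZ} that our Jacobians lie on this surface. The main point is that they fill it, so that counting curves becomes counting lattices. Unlike \cite{XY}, we need the count in each isogeny class separately.

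Section \ref{pre} defines $H(g)$ and collects preliminary facts. Section \ref{sec:wd} reduces the three theorems to the value of a weighted number of curves $M(g)$. Section \ref{sec:a} identifies the curves with the points of the surface, and Section \ref{sec:M} computes $M(g)$. Section \ref{sec:con} contains concluding remarks. The finite computation behind Table \ref{tab1} is placed in Section \ref{appen} {\bf Appendix}.

\section{Preliminaries}\label{pre}

Unless the code $B(q)$ is mentioned, $m\ge1$ is arbitrary. Isogenies, isomorphisms and automorphisms are defined over $\gf(q)$.

\subsection{Abelian threefolds and admissible cubics}

We use the theorems of Honda and Tate in the following form \cite{WM}. Isogeny classes of simple abelian varieties $A$ over $\gf(q)$ correspond to conjugacy classes of Weil $q$-numbers $\pi$. Suppose $K=\Q(\pi)$ has no real place. Then $D=\End(A)\otimes\Q$ is a central division algebra over $K$, with invariant $[K_w:\Q_2]\,v_w(\pi)/v_w(q)$ at each $w\mid2$ and invariant $0$ elsewhere. If $[D:K]=e^2$, the characteristic polynomial of Frobenius is the $e$-th power of the minimal polynomial of $\pi$. For odd $\ell$, the algebra $D\otimes\Q_\ell$ is the commutant of $\pi$ on the rational Tate module $V_\ell A$, and $D\otimes\Q_2$ is the endomorphism algebra of the rational (covariant) Dieudonn\'e module.

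We say that an abelian threefold has \emph{type} $1/3$ if its first Newton slope is $1/3$. Its slopes are then $1/3$ and $2/3$, each with multiplicity $3$. It is geometrically simple, because no abelian variety of dimension $1$ or $2$ has one of these slopes.

For an admissible $g$, choose a root $\gamma$ of $g$ and a root $\pi$ of $X^2-2^k\gamma X+q$, and put
\[K^+=\Q(\gamma),\qquad K=\Q(\pi),\qquad e=3/[K^+:\Q].\]
Either $g$ is irreducible over $\Q_2$ and $e=1$, or $r=0$, $g=(x-\gamma)^3$ with $\gamma$ an odd integer, and $e=3$. In both cases $K^+$ has a single place above $2$, and $v(\gamma)=r/3$.

\begin{lemma}\label{HT}
The map $g\mapsto\pi$ is a bijection from admissible cubics to isogeny classes of abelian threefolds of type $1/3$ over $\gf(q)$. The trace of Frobenius is $2^kT(g)$. The field $K$ is a CM field, the place of $K^+$ above $2$ splits in $K$ into two places $w,\bar w$, and $D_w$ and $D_{\bar w}$ are division algebras of dimension $e^2$ over their centres.
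\end{lemma}

\begin{proof}
Let $g$ be admissible and $\beta=2^k\gamma$. All conjugates of $\beta$ lie in $[-2\sqrt q,2\sqrt q]$, so $\pi$ is a Weil number. As $v(\beta)=m/3$, the roots of $X^2-\beta X+q$ have the distinct valuations $m/3$ and $2m/3$. Hence $\pi^2\ne q$, the field $K$ is CM, and the place above $2$ splits. The two invariants of $D$ are $[K^+:\Q]/3$ and $2[K^+:\Q]/3$, and both have order $e$ in $\Q/\Z$. The abelian variety therefore has dimension $e[K^+:\Q]=3$, type $1/3$ and trace $2^kT(g)$.

Conversely, let $\pi$ belong to a threefold of type $1/3$, and let $\gamma=(\pi+\bar\pi)/2^k$. Every embedding in $\overline{\Q}_2$ gives $v(\gamma)=r/3$. So $\gamma$ is a totally real algebraic integer with conjugates in $[-\theta,\theta]$. As before, every place $u\mid2$ of $K^+=\Q(\gamma)$ splits in $K$. If $[D:K]=e^2$, then $e[K^+:\Q]=3$; let $g$ be the $e$-th power of the minimal polynomial of $\gamma$. If $e=1$, the invariants of $D$ vanish, so $3$ divides every $[K^+_u:\Q_2]$ and $g$ is irreducible over $\Q_2$. If $e=3$, then $g$ is a cube. Thus $g$ is admissible, and the two constructions are inverse to each other.
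\end{proof}

\subsection{The class numbers $H(g)$}

Let $R=\cO_K\cap\Z[\pi,1/2]$. This order is stable under complex conjugation, is maximal at $2$, and agrees with $\Z[\pi]$ at all odd primes. A \emph{$g$-lattice} is an $R$-module $L$, free of rank $6$ over $\Z$, together with a unimodular alternating form $E:L\times L\to\Z$ such that
\[E(ax,y)=E(x,\bar ay)\quad(a\in R),\qquad E(\pi x,x)>0\quad(x\ne0).\]
Summing over the isomorphism classes of $g$-lattices, we define
\[h(g)=\sum_{(L,E)}\frac1{\#\Aut(L,E)},\qquad H(g)=\kappa(g)h(g),\qquad \kappa(g)=\left\{\begin{array}{ll}1&\mbox{if $2$ ramifies in }K^+,\\3&\mbox{otherwise.}\end{array}\right.\]
The same definition in rank $2$ counts positive binary quadratic forms. The finiteness of $h(g)$ is included in Theorem \ref{mass} below.

Put $\iota=\pi-\bar\pi$. On the $e$-dimensional $K$-space $L\otimes\Q$ we can write
\begin{equation}\label{herm}
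E(x,y)=\tr_{K/\Q}\big(\iota^{-1}\varphi(x,y)\big)
\end{equation}
for a unique Hermitian form $\varphi$, linear in $x$. Since $2E(\pi x,x)=\tr_{K/\Q}\,\varphi(x,x)$, the positivity condition says that $\varphi$ is totally positive definite.

For a place $u$ of $K^+$, let $(\,\cdot\,)_u\in\{\pm1\}$ be the norm residue symbol of $K/K^+$. It is trivial at the place above $2$, and $K^+$ has an odd number of real places. The product formula therefore gives
\begin{equation}\label{sign}
\prod_{u\nmid2\infty}(-1)_u=-1.
\end{equation}
The use of the odd degree in part (i) below follows Howe \cite{Howe}.

\begin{lemma}\label{classno}
Let $g$ be admissible.
\begin{itemize}
\item[(i)] We have $H(g)>0$.
\item[(ii)] Suppose that $e=1$ and $\cO_{K^+}\subset R$, and write $R=\cO_{K^+}+\ff\cO_K$ with $\ff$ an ideal of $\cO_{K^+}$. Then
\[H(g)=\frac{\kappa(g)}{w_K}\cdot\frac{h_K}{h_{K^+}}\sum_{\fc\mid\ff}\Nm\fc\prod_{\fp\mid\fc}\Big(1-\frac{\chi(\fp)}{\Nm\fp}\Big).\]
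\end{itemize}
Here $h_K,h_{K^+}$ are the class numbers, $w_K$ is the order of the group $\mu_K$ of roots of unity in $K$, and $\chi$ is the quadratic character of $K/K^+$.
\end{lemma}

\begin{proof}
By (\ref{sign}), some odd prime of $K^+$ ramifies in $K$. By class field theory, the norm therefore maps the class group of $K$ onto the narrow class group of $K^+$, whose order we call $h^+$.

Let $\cO=\cO_{K^+}+\fc\cO_K$. Locally $\cO=\cO_{K^+}[z]$, and its trace dual $\cO^\vee$ is $(z-\bar z)^{-1}\cO$ times the inverse different of $K^+$. Hence $\iota\cO^\vee=\fb\cO$ for a fractional ideal $\fb$ of $K^+$. Take an invertible $\cO$-ideal $I$ and $\varphi(x,y)=\xi x\bar y$ with $\xi\in K^+$ totally positive. The form (\ref{herm}) is unimodular on $I$ exactly when $\xi\,\Nm_{K/K^+}(I)=\fb$. As $\Pic(\cO)$ maps onto the class group of $K$, such a $\xi$ exists for exactly $\#\Pic(\cO)/h^+$ ideal classes. For $\cO=\cO_K$, the orthogonal sum of $e$ copies of one such lattice is a $g$-lattice. This proves (i).

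For (ii), let $U$ be the unit group of $K^+$ and $U^+$ the subgroup of totally positive units. We first show that $\cO_K^*=\mu_KU$. The degree $[K_w:\Q_2]$ is odd, so $\sqrt{-1}\notin K$ and $\mu_K=\pm\mu_K^2$. For a unit $\eta$ we have $\eta/\bar\eta\in\mu_K$, so after multiplying $\eta$ by a root of unity we may assume $\bar\eta=\pm\eta$. The minus sign would make $K=K^+(\eta)$ unramified over $K^+$ at all odd primes, which is false.

Every fractional $R$-ideal is invertible over its multiplier ring, which is an order $\cO$ as above with $\fc\mid\ff$. Let $w_\cO$ be the number of roots of unity in $\cO$. Each ideal class found above carries $[U^+:\Nm_{K/K^+}\cO^*]=[U^+:U^2]=h^+/h_{K^+}$ inequivalent forms, each with $w_\cO$ automorphisms. So $\cO$ contributes $\#\Pic(\cO)/(h_{K^+}w_\cO)$ to $h(g)$. Finally $[\cO_K^*:\cO^*]=w_K/w_\cO$, and the class number formula for orders reads
\[\#\Pic(\cO)=h_K\,\frac{w_\cO}{w_K}\,\Nm\fc\prod_{\fp\mid\fc}\Big(1-\frac{\chi(\fp)}{\Nm\fp}\Big).\]
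Summing over $\fc$ proves (ii).
\end{proof}

\subsection{The dual code and the MacWilliams identity}

By Delsarte's theorem, $B(q)^\bot$ consists of the words
\[c(f)=\big(\tr_{q/2}(f(x))\big)_{x\in\gf(q)^*},\qquad f=a_7x^7+a_5x^5+a_3x^3+a_1x.\]
For $m\ge5$ the cyclotomic cosets of $1,3,5,7$ are distinct and have size $m$, so these $q^4$ words are distinct. The word $c(f)$ has weight $(q+t)/2$ with $t=-S(f)$. If $N(t)$ counts the nonzero words of this weight, the MacWilliams identity \cite[Ch.~5]{MS} says that (\ref{enum}) is the weight enumerator of $B(q)$.

The words with $a_7=0$ form the dual of the triple-error-correcting BCH code. In our notation its weight distribution is as follows.

\begin{lemma}[\cite{Kas,Ber}]\label{quad}
For $m\ge5$, the number of nonzero $f$ with $a_7=0$ and $S(f)=-t$ is $(q-1)(q-t)Q(t)$.
\end{lemma}

\section{Weight distribution of $B(q)$}\label{sec:wd}

Let $\cF$ be the set of the polynomials $f$ above with $a_7\ne0$. For $f\in\cF$, the smooth projective curve $C_f:y^2+y=f(x)$ has genus $3$ and $q+1+S(f)$ rational points. Let $\cC$ be the set of isomorphism classes of hyperelliptic curves of genus $3$ and $2$-rank $0$ over $\gf(q)$. The count in the next lemma is the genus $3$ version of \cite[Proposition 4.2]{Schoof}.

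\begin{lemma}\label{family}
Every $C_f$ lies in $\cC$. Every $C\in\cC$ has an equation $y^2+y=f(x)+a_0$ with $f\in\cF$ and $a_0\in\gf(q)$, and
\[\#\{f\in\cF:C_f\cong C\}=\frac{(q-1)\big(\#C(\gf(q))-1\big)}{\#\Aut(C)}.\]
\end{lemma}

\begin{proof}
By the Deuring--Shafarevich formula, a hyperelliptic curve in characteristic $2$ has $2$-rank $0$ if and only if its double cover of the line has a single ramification point $P_\infty$. This proves the first claim.

For $C\in\cC$ the point $P_\infty$ is rational. Let $x$ be a function with polar divisor $2P_\infty$; it is unique up to $x\mapsto ax+b$. The function field is an Artin--Schreier extension of $\gf(q)(x)$ ramified only at infinity. So it has a generator $y$ such that $y^2+y$ is a polynomial in $x$ with no terms of positive even degree. This $y$ is unique up to adding a constant, and the polynomial has degree $7$ because the genus is $3$.

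Now count the pairs consisting of $f\in\cF$ and an isomorphism $C\to C_f$. The preimage of $(0,0)$ is a rational point $P\ne P_\infty$. For any such $P$ there are $q-1$ choices of $x$ with $x(P)=0$, and then one choice of $y$ with $y(P)=0$. For this choice the constant term vanishes. So there are $(q-1)(\#C(\gf(q))-1)$ pairs, and each $f$ with $C_f\cong C$ occurs in $\#\Aut(C)$ of them.
\end{proof}

Scholten and Zhu \cite[Theorem 1.1]{SZ} proved that the Jacobian of every $C\in\cC$ has type $1/3$. By Lemma \ref{HT}, $C$ thus determines an admissible cubic $g_C$, and $\#C(\gf(q))=q+1-2^kT(g_C)$. Define
\[M(g)=\sum_{C\in\cC,\ g_C=g}\frac1{\#\Aut(C)}.\]
Lemma \ref{family} gives
\begin{equation}\label{count}
\#\{f\in\cF:S(f)=-t\}=(q-1)(q-t)\sum_{2^kT(g)=t}M(g).
\end{equation}
We show in Theorem \ref{mass} that $M(g)=H(g)$. Granting this for the moment, we can prove the main results.

\noindent{\bf Proof of Theorem \ref{main1}.} Add (\ref{count}) to the count in Lemma \ref{quad}, and apply the MacWilliams identity. $\hfill\square$

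\noindent{\bf Proof of Theorem \ref{main3}.} By Lemma \ref{HT}, the isogeny class belongs to an admissible $g$. By Lemma \ref{classno}(i) we have $M(g)=H(g)>0$, so $g=g_C$ for some $C\in\cC$. $\hfill\square$

\noindent{\bf Proof of Theorem \ref{main2}.} By Lemma \ref{classno}(i), $\Lambda(t)>0$ if and only if $t=2^kT(g)$ for an admissible $g$. By Lemma \ref{rho} in the Appendix, an integer $T$ is of the form $T(g)$ if and only if $\rho_r(|T|)\le\theta$. The factor $q-t$ is positive for all $t$ concerned, since $|t|\le6\sqrt q<q$ for $m\ge6$ and $|t|\le20$ for $m=5$. This gives the set of weights.

Let $T_{\max}$ be the maximum in the theorem. It remains to show that $Q(t)\ne0$ implies $|t|\le2^kT_{\max}$, and to evaluate $T_{\max}$ for even $m$.

If $m$ is odd, then $T_0=\sqrt{8q}/2^k=\sqrt2\,\theta$ is an even integer with $T_0\ge8$. Table \ref{tab1} gives $\rho_r(T_0)\le T_0/3+2.54<T_0/\sqrt2=\theta$, so $T_0\le T_{\max}$.

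If $m$ is even, then $\theta$ is an even integer, and Table \ref{tab1} gives $T_{\max}=3\theta-3$, $3\theta-6$, $3\theta-8$ for $r=0,1,2$ respectively. We have $\theta\ge4$ if $r=0$ and $\theta\ge8$ otherwise. Hence $T_{\max}\ge2\theta=4\sqrt q/2^k$, and the formulas follow. $\hfill\square$

\section{Hyperelliptic curves and the $a$-number}\label{sec:a}

Let $\sF$ and $\sV$ denote Frobenius and Verschiebung. A lattice $\cM$ in a rational Dieudonn\'e module is a \emph{Dieudonn\'e lattice} if it is stable under both. Its $a$-number is $\dim\cM/(\sF\cM+\sV\cM)$, and the $a$-number of an abelian variety is that of its Dieudonn\'e module. For a Jacobian this is the dimension of the kernel of the Cartier operator, that is, of the space of exact regular differentials.

We use two known results. First, over an algebraically closed field, an indecomposable principally polarized abelian threefold is the Jacobian of a smooth curve (Oort and Ueno \cite{OU}). Second, a principally polarized abelian variety over $\gf(q)$ which is geometrically the Jacobian of a hyperelliptic curve is the polarized Jacobian of a hyperelliptic curve over $\gf(q)$; moreover, isomorphisms between hyperelliptic curves correspond bijectively to isomorphisms between their polarized Jacobians (Serre \cite[Appendix]{Lau}). The argument with exact differentials below is also known; see St\"ohr and Voloch \cite{StV}.

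\begin{lemma}\label{torelli}
Taking Jacobians is a bijection from $\cC$ to the set of isomorphism classes of principally polarized abelian threefolds over $\gf(q)$ of type $1/3$ and $a$-number $2$. It preserves automorphism groups.
\end{lemma}

\begin{proof}
For $C\in\cC$, with an equation as in Lemma \ref{family}, the regular differentials have the basis $dx,\,x\,dx,\,x^2dx$. The Cartier operator sends these to $0,\,dx,\,0$, so the $a$-number is $2$.

Conversely, let $(A,\lambda)$ have type $1/3$ and $a$-number $2$. It is geometrically simple, so over the algebraic closure it is the Jacobian of a smooth curve $C$ of genus $3$. Let $\omega_1,\omega_2$ be linearly independent exact regular differentials on $C$. If $x$ is a separating function, every function has the form $s_0^2+s_1^2x$, so every exact differential has the form $s_1^2dx$. Hence $\omega_1/\omega_2=s^2$ for a nonconstant function $s$. The left side has degree at most $4$, so $\deg s\le2$ and $C$ is hyperelliptic. Its $2$-rank is $0$ because $0$ is not a slope. Serre's theorem completes the proof.
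\end{proof}

Next we express the condition on the $a$-number in terms of lattices. The following is a small case of the theory in \cite{Oort}, and we give a direct proof.

\begin{lemma}\label{dieu}
Let $\cN=\cN_1\oplus\cN_2$ be the rational Dieudonn\'e module of an abelian threefold of type $1/3$ over $\gf(q)$, where $\cN_i$ has slope $i/3$.
\begin{itemize}
\item[(i)] If $\cM_1$ is a Dieudonn\'e lattice in $\cN_1$, then the Dieudonn\'e lattices in $\cN_1$ are the $\sF^j\cM_1$ with $j\in\Z$. Moreover $\sF^3\cM_1=2\cM_1$.
\item[(ii)] A Dieudonn\'e lattice $\cM\subset\cN$ has $a$-number $2$ if and only if $\cM=(\cM\cap\cN_1)\oplus(\cM\cap\cN_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Both statements can be checked after extending scalars to the ring $W$ of Witt vectors of the algebraic closure. By the Dieudonn\'e--Manin classification, $\cN_1$ then has a basis $n_0,n_1,n_2$ such that, with $n_{j+3}=2n_j$ for all $j\in\Z$, we have $\sF n_j=n_{j+1}$ and $\sV n_j=n_{j+2}$. Let $P_1^j$ be the $W$-span of $n_j,n_{j+1},n_{j+2}$. Each $P_1^j/P_1^{j+1}$ has length $1$. Given a Dieudonn\'e lattice, take the largest $j$ such that it lies in $P_1^j$. Applying powers of $\sF$, we see that it contains a generator of $P_1^i/P_1^{i+1}$ for every $i\ge j$. By Nakayama's lemma it equals $P_1^j$. This proves (i). In the same way, the Dieudonn\'e lattices in $\cN_2$ form a chain $P_2^j$ with $\sV P_2^j=P_2^{j+1}$ and $\sF P_2^j=P_2^{j+2}$.

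For (ii), renumber the chains so that $\cM$ projects onto $P_1^0$ and $P_2^0$. The two quotients $P_i^0/(\cM\cap\cN_i)$ are isomorphic, compatibly with $\sF$. Let $n$ be their common length. The cokernel of $\sF$ has length $\min(n,1)$ on the first and $\min(n,2)$ on the second, so $n\le1$.

If $n=0$, then $\cM=P_1^0\oplus P_2^0$ and the $a$-number is $2$. If $n=1$, then $\cM=Wz+P_1^1+P_2^1$, where $z=z_1+z_2$ and $z_i\in P_i^0\setminus P_i^1$. The module $\sF\cM+\sV\cM$ contains $\sF P_1^1+\sV P_2^1=P_1^2+P_2^2$. Modulo this submodule, $\sF z$ generates $P_1^1/P_1^2$ and $\sV z$ generates $P_2^1/P_2^2$. Hence $\sF\cM+\sV\cM=P_1^1+P_2^1$, and the $a$-number is $1$.
\end{proof}

\section{Computation of $M(g)$}\label{sec:M}

We now count the threefolds of Lemma \ref{torelli} in one isogeny class. We describe them by their Tate and Dieudonn\'e lattices, as in Waterhouse \cite{Wat} and Kottwitz \cite{Kot92}, and compare with $g$-lattices at each prime. If a group $\Gamma$ acts on a set $X$ with finite stabilizers, the \emph{mass} of $X$ is the sum of $1/\#\Gamma_x$ over representatives $x$ of the orbits.

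\begin{theorem}\label{mass}
For every $m\ge1$ and every admissible $g$ we have $M(g)=H(g)$.
\end{theorem}

\begin{proof}
Fix $A_0$ in the isogeny class of $g$ and a $\Q$-polarization $\lambda_0$ of $A_0$, that is, a positive rational multiple of a polarization. Let $\dagger$ be its Rosati involution on $D$, which is complex conjugation on $K$. Let $\Xi$ be a set of representatives of the totally positive elements of $K^+$ modulo $\Nm_{K/K^+}K^*$.

\emph{Step 1: rational classes.} The $\Q$-polarizations of $A_0$ are the $\lambda_0\delta$ with $\delta=\delta^\dagger\in D$ totally positive. Two of them correspond under a quasi-isogeny of $A_0$ exactly when $\delta'=d^\dagger\delta d$ for some $d\in D^*$. We use Landherr's theorem \cite[Ch.~10, \S6]{Scha}: Hermitian forms over a central division algebra over $K$, for an involution inducing complex conjugation on $K$, are classified by their rank, their signatures and their determinant in $(K^+)^*/\Nm_{K/K^+}K^*$. The determinant of $\delta$ is its reduced norm. For $\xi\in\Xi$ this is $\xi^e$, which lies in the class of $\xi$ because $e$ is odd. So the $\lambda_0\xi$ with $\xi\in\Xi$ represent each class of $\Q$-polarizations exactly once. By the same theorem, the spaces
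\[V_\xi=\Big(K^e,\ \xi\sum_ix_i\bar y_i\Big),\qquad\xi\in\Xi,\]
represent each totally positive definite Hermitian space of dimension $e$ exactly once. The groups $G=\{d\in D:d^\dagger d=1\}$ and $G'=\mathrm U(V_\xi)$, regarded as algebraic groups over $\Q$, do not depend on $\xi$.

\emph{Step 2: odd primes.} For each odd $\ell$ choose a generator of $\Z_\ell(1)$. The Weil pairing of $\lambda_0$ then has the form (\ref{herm}) for a Hermitian form $\varphi_\ell$ on $V_\ell A_0$, which is free of rank $e$ over $K\otimes\Q_\ell$. The isometry class of $\varphi_\ell$ is determined by the signs $\epsilon_u=(\det\varphi_\ell)_u$ for $u\mid\ell$, and almost all these signs are $1$. Replacing every generator by its negative multiplies each $\det\varphi_\ell$ by $(-1)^e=-1$. By (\ref{sign}) this changes the sign of $\prod_u\epsilon_u$, so we may assume that the product is $1$. This is the only condition for the existence of a totally positive $\xi_0\in K^+$ with $(\xi_0)_u=\epsilon_u$ for all $u\nmid2\infty$ \cite[71:19]{OM}.

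Replace $\lambda_0$ by $\lambda_0\xi_0^{-1}$. We then have isometries $V_\ell A_0\cong V_1\otimes\Q_\ell$ for all odd $\ell$. At unramified primes there is only one unimodular Hermitian lattice of rank $e$, so for almost all $\ell$ we can arrange that $T_\ell A_0$ corresponds to $\cO_K^e\otimes\Z_\ell$. For every $\xi$, the same maps identify the pairing of $\lambda_0\xi$ with the form (\ref{herm}) on $V_\xi\otimes\Q_\ell$. By Tate's theorem they also identify $G(\mathbb A')$ with $G'(\mathbb A')$, where $\mathbb A'$ is the ring of finite adeles away from $2$.

Let $Y_\xi$ be the set of families $(L_\ell)_{\ell\ne2}$ of $\pi$-stable lattices $L_\ell\subset V_\xi\otimes\Q_\ell$ that are self-dual for (\ref{herm}), with $L_\ell=\cO_K^e\otimes\Z_\ell$ for almost all $\ell$. Let $Z_\xi$ be the set of Dieudonn\'e lattices of $a$-number $2$, self-dual for $\lambda_0\xi$, in the rational Dieudonn\'e module $\cN$ of $A_0$. Let $Z'_\xi$ be the set of self-dual $\cO_K\otimes\Z_2$-lattices in $V_\xi\otimes\Q_2$.

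The set $Y_\xi\times Z_\xi$ parametrizes the principally polarized threefolds of $a$-number $2$ together with a quasi-isogeny to $(A_0,\lambda_0\xi)$ that respects the polarizations. Its $G(\Q)$-orbits are the isomorphism classes of these threefolds, and its stabilizers are their automorphism groups. Likewise $Y_\xi\times Z'_\xi$ is the set of $g$-lattices in $V_\xi$, with the action of $G'(\Q)$. By Lemma \ref{torelli} and Step 1,
\begin{equation}\label{two}
M(g)=\sum_{\xi\in\Xi}\mathrm{mass}(Y_\xi\times Z_\xi),\qquad h(g)=\sum_{\xi\in\Xi}\mathrm{mass}(Y_\xi\times Z'_\xi).
\end{equation}

\emph{Step 3: the prime $2$.} We have $D_w\times D_{\bar w}=\End(\cN_1)\times\End(\cN_2)$, and we label the places so that $D_w=\End(\cN_1)$. The involution exchanges the two factors, so $G(\Q_2)=D_w^*$. Since the slopes are $1/3$ and $2/3$, the polarization makes $\cN_1$ and $\cN_2$ isotropic and dual to each other. By Lemma \ref{dieu}(ii), an element of $Z_\xi$ is therefore the sum of an arbitrary Dieudonn\'e lattice in $\cN_1$ and its dual in $\cN_2$.

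Lemma \ref{dieu}(i) now identifies $Z_\xi$ with $\Z$. The group $D_w^*$ commutes with $\sF$, so it acts by translations, through a homomorphism $\nu:D_w^*\to\Z$ with $\nu(2)=3$. This homomorphism is trivial on the compact group $\cO_{D_w}^*$. Hence $\nu=3v$, and every stabilizer equals $\cO_{D_w}^*$.

Similarly, an element of $Z'_\xi$ is the sum of an arbitrary $\cO_{K_w}$-lattice in $K_w^e$ and its dual in $K_{\bar w}^e$. Thus $G'(\Q_2)=\GL_e(K_w)$ and $Z'_\xi=\GL_e(K_w)/\GL_e(\cO_{K_w})$.

\emph{Step 4: the case $e=1$.} Here $G=G'$ and $D_w=K_w$. The image of $\nu$ is $\Z$ if $K_w/\Q_2$ is ramified, and $3\Z$ otherwise. So $Z_\xi$ is a disjoint union of $\kappa(g)$ copies of the $G(\Q_2)$-set $Z'_\xi$. By (\ref{two}), $M(g)=\kappa(g)h(g)$.

\emph{Step 5: the case $e=3$.} Now $K_w=\Q_2$, and $D_w$ is a central division algebra of dimension $9$ over $\Q_2$. So $\nu$ is onto and $Z_\xi=D_w^*/\cO_{D_w}^*$. The groups $G$ and $G'$ are inner forms of each other, and $G(\R)\cong G'(\R)$ is compact. Consider one $G(\mathbb A')$-orbit in $Y_\xi$, with compact open stabilizer $J$. Its contributions to the two sums in (\ref{two}) are
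\[\frac{\mathrm{Tam}(G)}{\vol\big(G(\R)\times J\times\cO_{D_w}^*\big)}\qquad\mbox{and}\qquad\frac{\mathrm{Tam}(G')}{\vol\big(G'(\R)\times J\times\GL_3(\Z_2)\big)},\]
where $\vol$ is the Tamagawa measure and $\mathrm{Tam}$ the Tamagawa number. Inner forms have equal Tamagawa numbers \cite{Kot88}.

Define the two measures by invariant differential forms that correspond under the inner twisting. The local measures then agree at every place other than $2$. At $2$ both are the same constant multiple of $|\mathrm{Nrd}\,x|^{-3}dx$, where $dx$ is the additive measure that is self-dual for the reduced trace form. For $dx$, the ring of $3\times3$ matrices over $\Z_2$ has volume $1$. The order $\cO_{D_w}$ has index $2^6$ in its dual, so it has volume $2^{-3}$, and its residue field has $8$ elements. Therefore
\[\frac{\vol(\GL_3(\Z_2))}{\vol(\cO_{D_w}^*)}=\frac{\frac12\cdot\frac34\cdot\frac78}{\frac18\cdot\frac78}=3.\]
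Summing over all orbits and all $\xi$ gives $M(g)=3h(g)=H(g)$.
\end{proof}

\begin{example}
The factor $\kappa(g)$ can be checked directly for $q=8$. The only admissible cubic with $T(g)=-4$ is $x^3+4x^2+3x-1$. Here $K=\Q(\zeta_7)$, $R=\cO_K$ and $2$ is inert in $K^+$, so $H(g)=3/14$ by Lemma \ref{classno}. By (\ref{count}) there are $7\cdot16\cdot3/14=24$ polynomials $f\in\cF$ with $S(f)=8$. On the other hand, for $x\in\gf(8)^*$ we have
\[\tr_{8/2}(f(x))=\tr_{8/2}\big(a_7+(a_5^2+a_3)x^3+a_1x\big).\]
This vanishes identically exactly when $\tr_{8/2}(a_7)=0$, $a_3=a_5^2$ and $a_1=0$, which gives $3\cdot8=24$ polynomials.
\end{example}

\section{Concluding remarks}\label{sec:con}

We expressed the weight distributions of the four-error-correcting binary BCH code and its dual through the class numbers $H(g)$, and we found the weights and the minimum distance of the dual explicitly. The formulas can also be read as class number relations. The substitution $g(x)\mapsto-g(-x)$ preserves $H(g)$, as one sees by replacing $(\pi,E)$ with $(-\pi,-E)$. Summing (\ref{count}) over $t$ therefore gives $\sum_gH(g)=q^2$.

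For the Melas and Zetterberg codes, the class number sums were further rewritten as traces of Hecke operators \cite{SV}. We have not done this here, and it would be interesting to relate the coefficients of (\ref{enum}) to Siegel modular forms of degree $3$. Lemma \ref{torelli} depends on the genus being $3$, so designed distance $11$ needs a further idea.

\section{Appendix: cubics whose largest root is minimal}\label{appen}

\begin{lemma}\label{rho}
Let $T\in\Z$. There is an admissible $g$ with $T(g)=T$ if and only if $\rho_r(|T|)\le\theta$.
\end{lemma}

\begin{proof}
The substitution $g(x)\mapsto-g(-x)$ allows us to assume $T\ge0$. All roots of $g=x^3-Tx^2+bx+c\in\cG_r$ have valuation $r/3$. The Newton polygon and Hensel's lemma give the following necessary conditions:
\begin{itemize}
\item if $r=0$, then $c$ is odd, $T$ and $b$ are not both even, and $g$ is a cube or has no rational root;
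\item if $r=1$, then $T$ and $b$ are even and $c\equiv2\pmod4$;
\item if $r=2$, then $T$ is even, $4\mid b$ and $c\equiv4\pmod8$.
\end{itemize}
This settles the case where $r\ne0$ and $T$ is odd.

In the other cases we claim that $\rho_r(T)$ is the least possible value of the largest root of $g\in\cG_r$ with $T(g)=T$. Since $r/3<1$, the substitution $g(x)\mapsto g(x-2)$ permutes $\cG_r$. It adds $6$ to $T$ and $2$ to each root, so we may assume $0\le T\le5$.

Let $g_0=x^3-Tx^2+b_0x+c_0$ be the cubic in Table \ref{tab1}, and let $\rho$ be its largest root. Its discriminant is nonnegative. For $r=0$ it is a cube or is irreducible modulo $2$, and for $r\neq0$ its Newton polygon shows that it is irreducible over $\Q_2$. So $g_0\in\cG_r$.

Now let $g\in\cG_r$ have $T(g)=T$ and all roots at most $\rho$. Then $g(\rho)\ge0$, $g'(\rho)\ge0$, and $g'$ has real roots. The last two facts give
\[2T\rho-3\rho^2\le b\le T^2/3.\]
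For each integer $b$ in this range, take the largest $c$ that satisfies the conditions above and makes the discriminant
\[T^2b^2-4b^3+4T^3c-18Tbc-27c^2\]
nonnegative. Table \ref{tab2} lists all the resulting pairs; for a value of $b$ that does not appear, there is no such $c$.

\begin{table}[ht]
\caption{The pairs $(b,c)$}\label{tab2}
\centering
\begin{tabular}{ccccl}
\hline
$r$&$T$&range of $b$&$(b_0,c_0)$&other pairs\\ \hline
0&0&$[-7,0]$&$(-3,1)$&$(-5,3),\ (-7,7)$\\
0&1&$[-6,0]$&$(-2,1)$&$(-3,1),\ (-4,3),\ (-5,3),\ (-6,7)$\\
0&2&$[-6,1]$&$(-1,1)$&$(-3,5),\ (-5,9)$\\
0&3&$[3,3]$&$(3,-1)$&none\\
0&4&$[-1,5]$&$(3,1)$&$(1,5),\ (-1,11)$\\
0&5&$[1,8]$&$(6,-1)$&$(5,1),\ (4,5),\ (3,7),\ (2,11),\ (1,13)$\\
1&0&$[-8,0]$&$(-4,2)$&$(-6,2),\ (-8,6)$\\
1&2&$[-8,1]$&$(-2,2)$&$(-4,6),\ (-6,10),\ (-8,14)$\\
1&4&$[-4,5]$&$(2,2)$&$(0,6),\ (-2,14),\ (-4,18)$\\
2&0&$[-19,0]$&$(-8,4)$&$(-12,12),\ (-16,20)$\\
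2&2&$[-13,1]$&$(-4,4)$&$(-8,12),\ (-12,20)$\\
2&4&$[-9,5]$&$(-4,20)$&$(0,4),\ (-8,28)$\\ \hline
\end{tabular}
\end{table}

For every pair in the last column we have $g(\rho)=(b-b_0)\rho+(c-c_0)<0$, and decreasing $c$ decreases $g(\rho)$. Hence $g=g_0$, which proves the claim.

The claim shows that $\rho_r(T)\le\theta$ is necessary. Conversely, the roots of the cubics in Table \ref{tab1} exceed $-2.3$ if $r\le1$ and $-3.1$ if $r=2$. We always have $\theta\ge2\sqrt2$, and $\theta\ge4$ if $r=2$. So for $j\ge0$ the cubic $g_0(x-2j)$ is admissible as soon as its largest root is at most $\theta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} E. R. Berlekamp, ``The weight enumerators for certain subcodes of the second order binary Reed--Muller codes,'' \emph{Inform. Control}, vol. 17, pp. 485--500, 1970.

\bibitem{BM} M. Borodin and L. May, ``Hyperelliptic Jacobians in isogeny classes of abelian threefolds over finite fields,'' arXiv:2508.16885, 2025.

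\bibitem{EP} A. Elkin and R. Pries, ``Ekedahl--Oort strata of hyperelliptic curves in characteristic 2,'' \emph{Algebra Number Theory}, vol. 7, pp. 507--532, 2013.

\bibitem{Fer} \'E. F\'erard, ``Poids des duaux des codes BCH de distance prescrite $2^a+1$ et sommes exponentielles,'' \emph{Bull. Soc. Math. France}, vol. 130, pp. 211--231, 2002.

\bibitem{FTKL} T. Fujiwara, T. Takata, T. Kasami and S. Lin, ``An approximation to the weight distribution of binary primitive BCH codes with designed distances 9 and 11,'' \emph{IEEE Trans. Inf. Theory}, vol. 32, pp. 706--709, 1986.

\bibitem{Howe} E. W. Howe, ``Kernels of polarizations of abelian varieties over finite fields,'' \emph{J. Algebraic Geom.}, vol. 5, pp. 583--608, 1996.

\bibitem{Kas} T. Kasami, ``Weight distributions of Bose--Chaudhuri--Hocquenghem codes,'' in \emph{Combinatorial Mathematics and Its Applications}, Univ. of North Carolina Press, 1969, pp. 335--357.

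\bibitem{Kot88} R. E. Kottwitz, ``Tamagawa numbers,'' \emph{Ann. of Math.}, vol. 127, pp. 629--646, 1988.

\bibitem{Kot92} R. E. Kottwitz, ``Points on some Shimura varieties over finite fields,'' \emph{J. Amer. Math. Soc.}, vol. 5, pp. 373--444, 1992.

\bibitem{KL} I. Krasikov and S. Litsyn, ``On the distance distribution of duals of BCH codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, pp. 247--250, 1999.

\bibitem{LW} G. Lachaud and J. Wolfmann, ``The weights of the orthogonals of the extended quadratic binary Goppa codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 36, pp. 686--692, 1990.

\bibitem{Lau} K. Lauter, ``Geometric methods for improving the upper bounds on the number of rational points on algebraic curves over finite fields,'' with an appendix by J.-P. Serre, \emph{J. Algebraic Geom.}, vol. 10, pp. 19--36, 2001.

\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.

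\bibitem{MV} G. McGuire and J. F. Voloch, ``Weights in codes and genus 2 curves,'' \emph{Proc. Amer. Math. Soc.}, vol. 133, pp. 2429--2437, 2005.

\bibitem{MM} O. Moreno and C. J. Moreno, ``The MacWilliams--Sloane conjecture on the tightness of the Carlitz--Uchiyama bound and the weights of duals of BCH codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 40, pp. 1894--1907, 1994.

\bibitem{OM} O. T. O'Meara, \emph{Introduction to Quadratic Forms}. Springer, 1963.

\bibitem{Oort} F. Oort, ``Minimal $p$-divisible groups,'' \emph{Ann. of Math.}, vol. 161, pp. 1021--1036, 2005.

\bibitem{OU} F. Oort and K. Ueno, ``Principally polarized abelian varieties of dimension two or three are Jacobian varieties,'' \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, vol. 20, pp. 377--381, 1973.

\bibitem{Rod} F. Rodier, ``The weights of the duals of binary BCH codes of designed distance $\delta=9$,'' in \emph{EUROCODE '90}, Lecture Notes in Comput. Sci., vol. 514, Springer, 1991.

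\bibitem{Scha} W. Scharlau, \emph{Quadratic and Hermitian Forms}. Springer, 1985.

\bibitem{SZ} J. Scholten and H. J. Zhu, ``Hyperelliptic curves in characteristic 2,'' \emph{Int. Math. Res. Not.}, no. 17, pp. 905--917, 2002; arXiv:math/0012178.

\bibitem{Schoof} R. Schoof, ``Families of curves and weight distributions of codes,'' \emph{Bull. Amer. Math. Soc.}, vol. 32, pp. 171--183, 1995.

\bibitem{SV} R. Schoof and M. van der Vlugt, ``Hecke operators and the weight distributions of certain codes,'' \emph{J. Combin. Theory Ser. A}, vol. 57, pp. 163--186, 1991.

\bibitem{StV} K.-O. St\"ohr and J. F. Voloch, ``A formula for the Cartier operator on plane algebraic curves,'' \emph{J. Reine Angew. Math.}, vol. 377, pp. 49--64, 1987.

\bibitem{Wat} W. C. Waterhouse, ``Abelian varieties over finite fields,'' \emph{Ann. Sci. \'Ecole Norm. Sup.}, vol. 2, pp. 521--560, 1969.

\bibitem{WM} W. C. Waterhouse and J. S. Milne, ``Abelian varieties over finite fields,'' in \emph{Proc. Sympos. Pure Math.}, vol. 20, Amer. Math. Soc., 1971, pp. 53--64.

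\bibitem{XY} M. Xiong and H. Yan, ``On correlation distribution of Niho-type decimation $d=3(p^m-1)+1$,'' arXiv:2309.06715, 2023.

\end{thebibliography}

\end{document}
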